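# The maximal number of components of a polynomial lemniscate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr C_n(K)$ be the largest number of components of $\{|p|<1\}$, where $p$ is monic of degree $n$ with all zeros in a compact set $K\subset\mathbb C$. We prove that $\mathscr C_n(K)/n$ converges for every $K$, give a formula for the limit, and evaluate it for discs and segments. We also prove two conjectures of Ghosh and Ramachandran. For finite unions of analytic Jordan domains of capacity one we find the exact order of $n-\mathscr C_n(K)$, which is governed by Diophantine approximation of harmonic measures. Finally, we exhibit a set of capacity one with $\mathscr C_n(K)<n$ for every $n\ge3$.

## 1. Introduction

Let $K\subset\mathbb C$ be compact and nonempty, and let $\mathscr P_n(K)$ be the set of monic polynomials of degree $n$ with all zeros in $K$. Put $\Lambda_p=\{|p|<1\}$, and let $\mathscr C_n(K)$ be the maximal number of components of $\Lambda_p$ for $p\in\mathscr P_n(K)$. Each component is simply connected and contains a zero, so $\mathscr C_n(K)\le n$. Write $m(K)$ and $M(K)$ for the lower and upper limits of $\mathscr C_n(K)/n$.

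Erdős, Herzog and Piranian [EHP, Problem 6] asked whether $M(K)<1$ when the logarithmic capacity $\operatorname{cap}K$ is less than $1$. They also asked whether $\mathscr C_n(K)$ can equal $n$ when $\operatorname{cap}K=1$ and $K$ lies in no closed disc of radius $1$.

### Previous results

The best results known to us are those of Ghosh and Ramachandran [GR].

* If $0<\operatorname{cap}K<1$, then $M(K)<1$. Also $m(K)>0$ for closed Jordan domains and $C^2$ arcs of capacity greater than $1/2$, and $\mathscr C_n(K)=1$ for continua of capacity at most $1/4$.
* If $\operatorname{cap}K>1$, then $\mathscr C_n(K)=n$ for large $n$, provided that $K$ is connected or its equilibrium measure satisfies $\nu(B(z,r))\le Cr^\varepsilon$.
* If $K$ is a closed $C^2$ Jordan domain of capacity one, then $\frac12\le m(K)\le M(K)=1$. Also $M(K)=1$ if $K$ is the preimage of $[-2,2]$ or of the closed unit disc under a monic polynomial. In the last case $\mathscr C_n(K)=n$ along a subsequence.

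They conjectured that the extra hypotheses for $\operatorname{cap}K>1$ are unnecessary, and that $M(K)=1$ for every set of capacity one. They asked which features of $K$ determine $m(K)$ and $M(K)$. The companion question on the area of $\Lambda_p$ was recently settled for all sets of capacity at least one [GR2, T].

### New results

For a nonpolar compact set $E$, let $g_E$ be its Green function with pole at infinity.

**Theorem 1.** *For every compact $K$, the limit $\rho(K)=\lim_n\mathscr C_n(K)/n$ exists.*

*(a) If $\operatorname{cap}K>1$, then $\mathscr C_n(K)=n$ for all large $n$.*

*(b) If $\operatorname{cap}K\le1$, then*
$$\rho(K)=\sup_{E,\,a}\left(1-\frac{\log(1/\operatorname{cap}E)}{g_E(a)}\right)^{+}.$$
*The supremum is over nonpolar compact $E\subset K$ and points $a\in K$ with $g_E(a)>0$. An empty supremum is $0$.*

*(c) $\rho(K)=1$ if and only if $\operatorname{cap}K\ge1$. If $0<\operatorname{cap}K\le1$, then $1-\rho(K)\le64\sqrt{\log(1/\operatorname{cap}K)}$.*

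*(d) $\rho(K)>0$ if and only if $\{z\in K:|z-a|>1\}$ is nonpolar for some $a\in K$. For a continuum this means $\operatorname{diam}K>1$.*

Let $\mathcal H(x)=-x\log x-(1-x)\log(1-x)$.

**Theorem 2.** *If $K$ is a continuum with $\frac14\le\operatorname{cap}K\le1$, then*
$$2\mathcal H(\rho(K)/2)\le\log(4\operatorname{cap}K),$$
*with equality for segments. In particular $1-\rho(K)\ge\sqrt{\log(1/\operatorname{cap}K)/\log4}$. If $K$ is a closed disc of radius $r\in[\frac12,1]$, then $\mathcal H(\rho(K)/2)=\log 2r$.*

For example, $\rho([-1,1])=0.2200\ldots$ Connectedness is essential in Theorem 2. By Theorem 1(b), adding one distant point to a nonpolar set brings $\rho$ arbitrarily close to $1$, and it does not change the capacity.

At capacity one, Theorem 1 gives $\mathscr C_n(K)=n-o(n)$. The size of the error is an arithmetic matter.

**Theorem 3.** *Let $K=K_1\cup\dots\cup K_\ell$ be a union of disjoint closed Jordan domains with analytic boundaries, with $\operatorname{cap}K=1$. Let $\omega_i$ be the mass that the equilibrium measure of $K$ gives to $K_i$, and let $\Delta_n=\max_i\operatorname{dist}(n\omega_i,\mathbb Z)$. There are $c,C>0$, depending only on $K$, such that for all $n$*
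$$c\left(1+\sqrt{n\Delta_n}\right)\le 1+n-\mathscr C_n(K)\le C\left(1+\sqrt{n\Delta_n}\right).$$

So for these sets the defect $n-\mathscr C_n(K)$ is bounded exactly when $K$ is connected. For $K=\{|z^2-2|\le1\}$ it is bounded for even $n$ and of order $\sqrt n$ for odd $n$.

Any positive weights with sum $1$ occur: take $K=\{\prod_i|z-a_i|^{\omega_i}\le1\}$ with the $a_i$ far apart. If $\ell=3$, $\omega_1=2^{1/3}-1$ and $\omega_2=4^{1/3}-1$, the classical bound $\Delta_n\ge cn^{-1/2}$ for a basis of a cubic field shows that the defect is at least $cn^{1/4}-1$.

Although [GR] found sets for which the second question of [EHP] has a positive answer, the answer for a given set can be negative in every nontrivial degree.

**Theorem 4.** *Let $\alpha=(\sqrt5-1)/2$. For all large $R$, the set*
$$K=\{z:|z|^\alpha|z-R|^{1-\alpha}\le1\}$$
*has capacity one, lies in no disc of radius one, and satisfies $\mathscr C_n(K)<n$ for every $n\ge3$.*

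The range $n\ge3$ is optimal. Every set of capacity one has diameter at least $2$, and hence $\mathscr C_2(K)=2$.

## 2. Preliminaries

We use standard potential theory [R, ST]. Put $U_\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta)$. If $E$ is a nonpolar compact set with equilibrium measure $\nu_E$, then
$$g_E=U_{\nu_E}-\log\operatorname{cap}E.$$
This function is nonnegative and subharmonic on $\mathbb C$, harmonic off $E$, and zero on $E$ outside a polar set. It increases when $E$ decreases. Measures of finite energy do not charge polar sets. By Fubini's theorem, every compactly supported probability measure $\mu$ satisfies
$$\int U_\mu\,d\nu_E=\log\operatorname{cap}E+\int g_E\,d\mu. \tag{1}$$

The set $E$ is *regular* if $g_E$ is continuous and vanishes on $E$. We use Ancona's theorem [An] in this form: *every nonpolar compact set $E$ contains regular compact subsets of capacity arbitrarily close to $\operatorname{cap}E$.*

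The positive Green function of a domain $D$ is $G_D(z,\zeta)$. The unit disc and circle are $\mathbb D$ and $\mathbb T$, and $\sigma$ is normalized arclength on $\mathbb T$. Zeros are counted with multiplicity.

## 3. Proof of Theorem 1

For nonpolar $K$ and $0\le t\le1$, define
$$F(t)=F_K(t)=\sup\{\log\operatorname{cap}E+t\,g_E(a):\ E\subset K\text{ compact and nonpolar},\ a\in K\}.$$
The expression in braces is a multiple of the Mhaskar–Saff functional [ST, Ch. IV] for a point charge at $a$. It equals $(1-t)\log\operatorname{cap}E+tU_{\nu_E}(a)\le\log\operatorname{diam}K$. Being a finite supremum of affine functions, $F$ is convex and continuous on $[0,1]$. Also $F(0)=\log\operatorname{cap}K$.

**Lemma 5.** *We have $F(t)\ge F(0)+t^2/4000$. Hence, by convexity, $F$ is strictly increasing.*

*Proof.* Let $t>0$ and $\nu=\nu_K$, and put $Q(r)=\sup_{z\in K}\nu(\overline B(z,r))$. Then $Q(r)\to0$ as $r\to0$, and $Q(r)=1$ for large $r$. Covering by discs centred at a maximal $r$-separated set gives $Q(2r)\le25Q(r)$.

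Choose $r$ with $Q(2r)\le t/2<Q(4r)$. Then some $z_0\in K$ has $\nu(\overline B(z_0,r))>t/1250$. The set $E=K\setminus B(z_0,2r)$ has $\nu(E)\ge1/2$, so it is nonpolar. Put $h=\max_Kg_E$.

In $B(z_0,2r)$ the function $g_E$ is a harmonic majorant of $g_K$. Applying Jensen's formula to $g_K$ gives
$$h\ge g_E(z_0)\ge\int_r^{2r}\nu(\overline B(z_0,s))\frac{ds}s\ge\frac{t\log2}{1250}.$$
Since $U_\nu\ge\log\operatorname{cap}K$, identity (1) gives $\log\operatorname{cap}K\le\log\operatorname{cap}E+th/2$. Therefore $F(t)\ge F(0)+th/2\ge F(0)+t^2/4000$. ∎

**Lemma 6.** *If $M(K)>0$, then $K$ is nonpolar and $F(1-M(K))\ge0$.*

*Proof.* As in [GR], take extremal polynomials along a subsequence that realizes $M(K)$ and along which the normalized zero measures $\mu_n$ converge weakly to some $\mu$.

Let $L$ be a finite union of closed discs in the open set $\{U_\mu<0\}$. By the principle of descent, $U_{\mu_n}<0$ on $L$ for large $n$. Thus boundedly many components of the lemniscate meet $L$, and each of the others contains a zero outside $L$. Hence $M(K)\le1-\mu(L^\circ)$. Exhausting $\{U_\mu<0\}$ gives
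$$M(K)\le\mu(E),\qquad E=K\cap\{U_\mu\ge0\}.$$

The set $E$ is compact, and the potential of $\mu|_E$ is bounded below on $E$. So $\mu|_E$ is a nonzero measure of finite energy. Consequently $E$ is nonpolar and $\int_Eg_E\,d\mu=0$. By (1),
$$0\le\int U_\mu\,d\nu_E\le\log\operatorname{cap}E+(1-M(K))\max_Kg_E.\qquad∎$$

**Lemma 7.** *If $0\le t<1$ and $F(t)>0$, then $\mathscr C_n(K)\ge n-\lceil tn\rceil$ for all large $n$.*

*Proof.* Choose $E$ and $a$ with $\gamma=\log\operatorname{cap}E+tg_E(a)>0$. Shrinking $E$ increases $g_E$, so by Ancona's theorem we may take $E$ regular.

Put $k=\lceil tn\rceil$. Let $z_1,\dots,z_{n-k}\in E$ be weighted Fekete points, that is, points maximizing
$$\prod_{i<j}|z_i-z_j|\prod_j|z_j-a|^k.$$
Set $p(z)=(z-a)^k\prod_j(z-z_j)$ and $p_j(z)=p(z)/(z-z_j)$. By maximality, $T_j:=|p_j(z_j)|=\max_E|p_j|$. By (1),
$$\log T_j\ge\int\log|p_j|\,d\nu_E\ge(n-1)\log\operatorname{cap}E+kg_E(a)\ge\gamma n-\log\operatorname{cap}E.$$

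Choose $r>0$ such that $g_E\le\gamma/2$ within distance $r$ of $E$. The Bernstein–Walsh inequality gives $|p_j|\le T_je^{\gamma n/2}$ on $B(z_j,r)$. By the Schwarz lemma, $|p_j|\ge T_j/2$ on the closed disc of radius $re^{-\gamma n/2}/4$ about $z_j$. This disc contains no other zero of $p$, and on its boundary
$$|p|\ge\frac{re^{\gamma n/2}}{8\operatorname{cap}E}>1$$
for large $n$. So each $z_j$ has a component to itself. ∎

*Proof of Theorem 1.* If $K$ is polar, then $M(K)=0$ by Lemma 6, and all the assertions hold. Otherwise Lemma 7 gives $m(K)\ge\sup\{1-t:F(t)>0\}$. Lemmas 5 and 6 show that $M(K)$ is at most the same supremum. Hence the limit exists, and
$$\rho(K)=\sup\{1-t:\ 0\le t\le1,\ F(t)>0\}. \tag{2}$$
For $\operatorname{cap}K\le1$ this is (b). Part (a) is Lemma 7 with $t=0$. Part (c) follows from (2), Lemma 5 and the continuity of $F$.

Finally, $\rho(K)>0$ if and only if $F(1)=\sup_{E,a}U_{\nu_E}(a)>0$. If $\{z\in K:|z-a|>1\}$ is nonpolar, it has a nonpolar compact subset $E$, and $U_{\nu_E}(a)>0$. If it is polar, no $\nu_E$ charges it, so $U_{\nu_E}(a)\le0$ for all $E\subset K$. For the last assertion of (d), note that nonempty relatively open subsets of a nondegenerate continuum are nonpolar. ∎

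## 4. Proof of Theorem 2

We need a Remez-type inequality in terms of capacity; see [Av, §3.1] for results of this kind.

**Lemma 8.** *If $K$ is a continuum, $E\subset K$ is compact and nonpolar, and $a\in K$, then*
$$\operatorname{cap}K\ge\operatorname{cap}E\cdot\cosh^2(g_E(a)/2).$$

*Proof.* By Ancona's theorem we may assume that $E$ is regular. We may also assume $h=g_E(a)>0$. The component $\Omega$ of $\widehat{\mathbb C}\setminus K$ containing $\infty$ is simply connected. So there is a meromorphic $\Phi$ on $\Omega$ with $\log|\Phi|=g_E$.

Let $s\in(0,h)$ be a noncritical value of $g_E$. The level set $\{g_E=s\}$ is a finite union of Jordan curves with total flux $2\pi$. Each curve surrounds a point of $E$ but not $a$, so it meets $K$. Thus $\{g_E=s\}\cap\Omega$ consists of open arcs, along which $\arg\Phi$ has total variation at most $2\pi$. Their images cannot cover a circle, so $\Phi$ omits a value of modulus $e^s$. The omitted set is closed, so this holds for every $s\in(0,h)$.

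Compose $1/\Phi$ with a conformal map $\mathbb D\to\Omega$ sending $0$ to $\infty$. This gives $f:\mathbb D\to\mathbb D$ with $f(0)=0$ and $|f'(0)|=\operatorname{cap}E/\operatorname{cap}K$. The circular symmetrization of $f(\mathbb D)$ lies in $\mathbb D\setminus(-1,-e^{-h}]$.

By the symmetrization principle [H, Ch. 4], $|f'(0)|$ is at most the inner radius of $f(\mathbb D)$ at $0$, and circular symmetrization does not decrease that radius. The slit disc has inner radius $4e^{-h}/(1+e^{-h})^2=\cosh^{-2}(h/2)$. ∎

For $0\le t\le1$, put
$$\psi(t)=\sup_{h\ge0}\Big(th-2\log\cosh\frac h2\Big)=\log4-2\mathcal H\Big(\frac{1-t}2\Big)=\sum_{j\ge1}\frac{t^{2j}}{j(2j-1)}.$$
For $t<1$ the supremum is attained when $t=\tanh(h/2)$. The series shows that $\psi(t)\le t^2\log4$.

Lemma 8 gives $F_K\le\log\operatorname{cap}K+\psi$ for continua. The lemma is an equality for $E=[-2,2]$, $a=2\cosh h$ and $K=[-2,a]$. By scaling, $F_K=\log\operatorname{cap}K+\psi$ for every segment. With (2), this proves the statements about continua.

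For the disc we use the extremal measure familiar from the theory of incomplete polynomials [ST, LSV]. Let $t=\tanh(h/2)\in(0,1)$, keep $E=[-2,2]$ and $a=2\cosh h$, and let $\lambda_a$ be the harmonic measure of $D=\widehat{\mathbb C}\setminus E$ at $a$. Harnack's inequality gives $t\lambda_a\le\nu_E$. So $\mu=t\delta_a+\nu_E-t\lambda_a$ is a probability measure, and
$$U_\mu=th+g_E-tG_D(\cdot,a).$$
For $x=2\cosh s$ with $0\le s<h$, convexity of $\coth$ gives
$$G_D(x,a)=\log\frac{\sinh((h+s)/2)}{\sinh((h-s)/2)}\ge s\coth\frac h2=\frac{g_E(x)}t.$$
Hence $U_\mu\le th$ on $[-2,a]$, with equality on $E$.

Map $[-2,a]$ onto $[-2,2]$ by an increasing affine map, and call the image measure $\mu_1$. Then $U_{\mu_1}\le\psi(t)$ on $[-2,2]$. Lift $\mu_1$ symmetrically to a measure $\mu_2$ on $\mathbb T$ through $z\mapsto z+1/z$. On $\mathbb T$ we have $2U_{\mu_2}(z)=U_{\mu_1}(z+1/z)$.

Thus $\mu_2$ has an atom of mass $t$ at $1$, and $U_{\mu_2}\le\psi(t)/2$ on $\overline{\mathbb D}$. Equality holds on the arc $E_0$ that carries the rest of its mass. By (1), every nonpolar compact $E'\subset\overline{\mathbb D}$ satisfies
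$$\log\operatorname{cap}E'+tg_{E'}(1)\le\psi(t)/2,$$
with equality for $E'=E_0$. By the maximum principle, rotation and scaling, $F_K=\log r+\psi/2$ for a disc of radius $r$. Now apply (2). ∎

## 5. The lower bound in Theorem 3

Let $K$ be as in Theorem 3 and write $g=g_K$. Constants may depend on $K$. Put $\mathcal A_r=\{w:|\log|w||\le r\}$.

The function $g$ continues harmonically from the exterior across $\partial K_i$, with nonvanishing gradient. Its conjugate $\tilde g$ has period $2\pi\omega_i$ around $K_i$. Inverting $w=\exp((g+\mathrm i\tilde g)/\omega_i)$ gives $\delta>0$ and maps $\Psi_i$, univalent near $\mathcal A_{3\delta}$ and with disjoint images, such that
$$\Psi_i(\mathbb T)=\partial K_i,\qquad g(\Psi_i(w))=\omega_i\log^+|w|,\qquad \nu_K=\sum_i\omega_i(\Psi_i)_*\sigma. \tag{3}$$

**Proposition 9.** *Suppose that $p\in\mathscr P_n(K)$ has $n_i$ zeros in $K_i$, and that each component of $\Lambda_p$ contains at most $\kappa$ zeros. Then $|n_i-n\omega_i|\le C\kappa^2/n$ for all $i$.*

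For an extremal polynomial we can take $\kappa=1+n-\mathscr C_n(K)$. The lower bound in Theorem 3 follows.

*Proof.* We may assume that $\kappa/n$ is small, since otherwise the claim is trivial. In a component $D$ of $\Lambda_p$ we have
$$\log|p(z)|=-\sum_{\zeta\in D,\ p(\zeta)=0}G_D(z,\zeta). \tag{4}$$

*Step 1: the number $\eta=\max_{\overline{\Lambda_p}}g$ is at most $C\kappa/n$.*

Suppose $\eta>0$. Since $\Lambda_p$ lies within distance $1$ of $K$, we have $\eta\le C$. Let $z$ lie in a component $D$ and satisfy $g(z)=\eta/2$. Then
$$\operatorname{dist}(z,\partial D)\le\operatorname{dist}(z,\{g\ge\eta\})\le C\operatorname{dist}(z,K). \tag{5}$$
The last inequality follows from (3) for small $\eta$, and from compactness otherwise.

Let $\zeta\in D$ be a zero and put $r=e^{-G_D(z,\zeta)}$. Koebe's growth and one-quarter theorems give
$$\operatorname{dist}(z,K)\le|z-\zeta|\le\frac{4r}{(1-r)^2}\operatorname{dist}(z,\partial D).$$
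With (5), this gives $G_D(z,\zeta)\le C$. By (4), $\log|p|\ge-C\kappa$ on all of $\{g=\eta/2\}$.

The function $\log|p|-ng$ is harmonic on $\widehat{\mathbb C}\setminus K$. It is at most $-n\eta$ at a point where $g=\eta$. The minimum principle on $\{g>\eta/2\}$ gives $-n\eta\ge-C\kappa-n\eta/2$, which proves the claim.

*Step 2: a one-sided bound inside $K$.*

Let $h_i$ be the Poisson integral of $\log|p|$ in $K_i^\circ$. Then
$$h_i(z)=\log|p(z)|+\sum_{\zeta\in K_i,\ p(\zeta)=0}G_{K_i^\circ}(z,\zeta), \tag{6}$$
where zeros on the boundary contribute $0$. Let $L_i$ be the domain inside $\Psi_i(e^{-\delta}\mathbb T)$. We claim that
$$h_i\ge-C\kappa^2/n\quad\text{on }L_i. \tag{7}$$

Take $\eta'=C\kappa/n>\eta$, and let $\Omega_i$ be the domain inside $\Psi_i(e^{\eta'/\omega_i}\mathbb T)$. Fix $z\in L_i$. The function $w\mapsto G_{\Omega_i}(z,\Psi_i(w))$ is harmonic for $e^{-\delta/2}\le|w|<e^{\eta'/\omega_i}$. It is at most $C$ on the inner circle and vanishes on the outer one, so it is at most $C\eta'$ on $\mathbb T$. The maximum principle in $\zeta$ gives
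$$G_{\Omega_i}(z,\zeta)-G_{K_i^\circ}(z,\zeta)\le C\eta'\qquad(\zeta\in K_i).$$

If $z\notin\Lambda_p$, then $h_i(z)\ge0$ by (6). Otherwise the component $D$ containing $z$ lies in $\Omega_i$. Then $G_D\le G_{\Omega_i}$, and the zeros in $D$ belong to $K_i$. Now (4) and (6) give $h_i(z)\ge-C\kappa\eta'$. This proves (7).

*Step 3: a two-sided bound.*

Write $h_i=\operatorname{Re}f_i$ with $f_i$ holomorphic in $K_i^\circ$. By (6), $f_i$ is continuous up to the boundary apart from finitely many logarithmic singularities. If $\chi$ is holomorphic near $\mathcal A_{2\delta}$ and real on $\mathbb T$, Cauchy's theorem therefore gives
$$\int_{\mathbb T}\chi\,\log|p\circ\Psi_i|\,d\sigma=\operatorname{Re}\int_{\mathbb T}\big(\chi\cdot f_i\circ\Psi_i\big)(e^{-2\delta}w)\,d\sigma(w). \tag{8}$$
Take $\chi=1$. Since $\operatorname{cap}K=1$ and all zeros lie in $K$, (1) and (3) give
$$\sum_i\omega_i\int_{\mathbb T} h_i(\Psi_i(e^{-2\delta}w))\,d\sigma(w)=\int\log|p|\,d\nu_K=0.$$
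Together with (7) and Harnack's inequality, this shows that $h_i=O(\kappa^2/n)$ on each compact subset of $L_i$. After adding an imaginary constant to $f_i$, we get
$$|f_i|\le C\kappa^2/n\quad\text{on }\Psi_i(e^{-2\delta}\mathbb T). \tag{9}$$

*Step 4: counting zeros.*

Fix $j$. Let $\phi$ be continuous on $\widehat{\mathbb C}$, harmonic off $K$, equal to $1$ on $K_j$ and equal to $0$ on the other $K_i$. Then $\phi(\infty)=\omega_j$. The signed measure $\lambda=\Delta\phi/2\pi$ lives on $\partial K$, has total mass zero, and satisfies $U_\lambda=\phi-\omega_j$. Hence
$$\int\log|p|\,d\lambda=n_j-n\omega_j.$$

Continue $\phi\circ\Psi_i$ from $|w|\ge1$ to $\mathcal A_{3\delta}$ by reflection, and put $\chi_i=2w\,\partial_w(\phi\circ\Psi_i)$. This function is holomorphic and is real on $\mathbb T$. Moreover $\lambda=\sum_i(\Psi_i)_*(\chi_i\sigma)$. By (8) and (9),
$$|n_j-n\omega_j|\le\frac{C\kappa^2}n\sum_i\max_{\mathcal A_{2\delta}}|\chi_i|. \tag{10}$$
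This proves the proposition. ∎

## 6. Proof of Theorem 4

In this section constants are independent of $n$ and $R$, and $o(1)$ refers to $R\to\infty$, uniformly in $n$.

Put $\omega_1=\alpha$ and $\omega_2=1-\alpha$; both exceed $0.38$. Let $\beta_i=(1-\omega_i)/\omega_i$ and $r_i=R^{-\beta_i}$. Use the local coordinate $x$ given by $z=r_1x$ near $0$ and by $z=R-r_2x$ near $R$. In these coordinates
$$|z|^\alpha|z-R|^{1-\alpha}=|w|^{\omega_i},\qquad w=x(1-r_ix/R)^{\beta_i},$$
and $dw/dx=1+o(1)$ for $|x|\le2\sqrt R$.

Thus, for large $R$, the set $K$ consists of two closed analytic Jordan domains $K_1\ni0$ and $K_2\ni R$. Its Green function is $\log^+(|z|^\alpha|z-R|^{1-\alpha})$. So $\operatorname{cap}K=1$ and $\nu_K(K_i)=\omega_i$. The maps $\Psi_i$ are univalent on $|w|\le\sqrt R$. In the coordinate $x$ they converge locally uniformly to the identity.

Suppose that $n\ge3$ and that $\Lambda_p$ has $n$ components for some $p\in\mathscr P_n(K)$. Put $d_i=n_i-n\omega_i$, so that $d_1=-d_2$. If $j$ is the integer nearest to $n\alpha$, then
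$$1\le|j^2+jn-n^2|=|j-n\alpha|\,|j+n/\alpha|\le3n|j-n\alpha|.$$
Hence
$$|d_1|\ge\frac1{3n}. \tag{11}$$

We first confine $\Lambda_p$. Let $X=e^{10}$, and let $x_1,\dots,x_{n_i}$ be the coordinates of the zeros in $K_i$. For $|x|\le X$,
$$\log|p|=\sum_{j=1}^{n_i}\log|x-x_j|-\frac{d_i}{\omega_i}\log R+n\cdot o(1). \tag{12}$$
For the index $i$ with $d_i>0$ we have $n_i>n\omega_i>1$. So $K_i$ contains at least two zeros, and $|p|\ge1$ somewhere on $K_i$. On $K_i$ we have $|x-x_j|\le2+o(1)$, so (12) gives
$$|d_1|\log R\le n. \tag{13}$$
It follows that $n_1,n_2\ge n/3$ for large $R$. On both circles $|x|=X$, formula (12) now gives
$$\log|p|\ge\frac n3\log(X-2)-3n>0.$$
Every component of $\Lambda_p$ contains a zero, so $\Lambda_p$ lies inside these two circles.

Now run the proof of Proposition 9 with $\kappa=1$ and $\delta=1$. By (11) and (13), $n^2\ge\frac13\log R$, so $\kappa/n$ is small. The confinement gives $\eta\le10$, so (5) holds with a constant independent of $R$. The other estimates in Steps 1–3 are unchanged by rescaling each $K_i$ separately, and the rescaled maps $\Psi_i$ converge to the identity. So (10) holds with $C$ independent of $R$.

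Finally, $0\le\phi\le1$, so the maximum principle on $1\le|w|\le\sqrt R$ gives
$$\big|\phi(\Psi_i(w))-\phi|_{K_i}\big|\le\frac{2\log|w|}{\log R}.$$
Reflection and the interior gradient estimate give $|\chi_i|\le C/\log R$ on $\mathcal A_{2\delta}$. Then (10) gives $|d_1|\le C/(n\log R)$. For large $R$ this contradicts (11). ∎

## 7. The upper bound in Theorem 3

We first construct polynomials with zeros on $\mathbb T$ that give up a few components in order to keep the rest apart at a level above $1$. The idea of such a trade goes back to [EHP, Theorem 7] and is also used in [GR].

**Lemma 10.** *There are absolute constants $N_0$ and $C$ with the following property. Let $J\ge1$, $k\ge3$, $N\ge N_0$ and $d$ be integers with $6JkN\le d\le12JkN$. Put $b=k/(1200N)$. Then there is $q\in\mathscr P_d(\mathbb T)$ such that:*

*(i) at least $d-CJk$ components of $\{|q|<e^b\}$ contain exactly one zero and lie in $\mathcal A_{(\log N)/N}$;*

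*(ii) $\big|\log|q(w)|\big|\le Cb|w|^J$ whenever $|w|^J\le\frac12$.*

*Proof.* **An auxiliary polynomial.** Put
$$v(x)=N^{-1/2}\sum_{j<N}4^{-j}\binom{2j}jx^j,\qquad s=N(1-x).$$
The numbers $4^{-j}\binom{2j}j$ are the Taylor coefficients of $(1-x)^{-1/2}$. They decrease and are at most $(j+1)^{-1/2}$. By direct summation and Abel summation,
$$|v|\le2,\qquad|v-s^{-1/2}|\le2/|s|\qquad(|x|\le1,\ x\ne1). \tag{14}$$
Hence $|sv^2|\le9$ on $\overline{\mathbb D}$. Since $sv^2$ is a polynomial of degree less than $2N$,
$$|sv^2|\le9|x|^{2N}\qquad(|x|\ge1). \tag{15}$$

Let $\varepsilon=1/400$ and
$$P=1-\varepsilon(v^2+20v^3).$$
Then $P$ has real coefficients and degree less than $3N$. Also $|P-1|\le\frac12$ on $\overline{\mathbb D}$, and $P(0)\le1-\varepsilon/N$.

Let $X$ be a large absolute constant, and take $N_0$ much larger than $X$. Define
$$S=\{x=e^{(-y+\mathrm i\xi)/N}:\ X\le|\xi|\le\pi N,\ \ 0\le y\le\tfrac14\log|\xi|\}.$$
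On $S$ we have $c|\xi|\le|s|\le\sqrt2|\xi|$. By (15), $|v(1/x)|^2\le9|\xi|^{1/2}/|s|\le1$ there. So
$$|P(1/x)-1|\le\tfrac12\qquad(x\in S). \tag{16}$$

On $S$ we also have
$$\operatorname{Re}\frac1s=\frac1{2N}+\frac{1-|x|^2}{2N|1-x|^2}\le\frac1{2N}+\frac y{|s|^2},\qquad \operatorname{Re}s^{-3/2}\le-\tfrac12|s|^{-3/2}+O(N^{-3/2}).$$
For the second inequality, note that $|\arg s|$ is within $0.1$ of $\pi/2$ when $|\xi|\le N/10$, and that $|s|\ge cN$ otherwise.

By (14),
$$\log|P|\ge-\varepsilon\big(\operatorname{Re}s^{-1}+4|s|^{-3/2}+20\operatorname{Re}s^{-3/2}\big)-O(|s|^{-2}).$$
For $X$ and $N_0$ large, these estimates combine to give
$$\log\left|\frac{P(x)}{P(0)}\right|\ge\frac\varepsilon{3N}+\varepsilon|\xi|^{-3/2}\qquad(x\in S). \tag{17}$$

**The polynomial $q$.** Put
$$A(w)=\left(\frac{P(w^J)}{P(0)}\right)^k,\qquad B(w)=\frac{w^dA(1/w)}{A(w)},\qquad q=A\,(1+B).$$
Here $A(0)=1$, $\deg A\le d/2$, and $A$ has no zeros in $\overline{\mathbb D}$. So $q$ is monic of degree $d$, and $B$ is a Blaschke product of degree $d$ with $|B(w)|\le|w|^{d/2}$ on $\mathbb D$. The zeros of $q$ are the $d$ distinct points of $\mathbb T$ where $B=-1$.

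For $|x|\le\frac12$ we have $|\log P(x)|\le C/N$, so the Schwarz lemma gives $|\log(P(x)/P(0))|\le C|x|/N$. For $|w|^J\le\frac12$ we also have $|B(w)|\le2^{1-3kN}|w|^J$. This proves (ii).

**Counting components.** The set $\{w:w^J\in S\}$ consists of $J$ strips. Each is bounded by an arc of $\mathbb T$, two radial ends, and an inner edge on which $y=\frac14\log|\xi|$. By (17), on the strips
$$\log|A|\ge b+\varepsilon k|\xi|^{-3/2}.$$
On an inner edge, $|B|\le e^{-3ky}\le|\xi|^{-9/4}$. So $|q|>e^b$ there, if $X$ is large. At any point of a strip where $|q|<e^b$, we have $|1+B|<1$ and hence $\operatorname{Re}B<0$.

Both $P(w^J)$ and $P(w^{-J})$ lie within $\frac12$ of $1$ on $\mathbb T$ and, by (16), on the strips. So there $B$ has a continuous argument $\beta$ with
$$|\beta(w)-d\arg w|\le\pi k/3. \tag{18}$$
Let $Z$ be a connected subset of a strip on which $|q|<e^b$. Then $\beta$ varies by at most $\pi$ on $Z$. Along $\mathbb T$, $\beta$ increases by $2\pi$ between consecutive zeros, so $Z$ contains at most one zero. By (18), $\arg w$ varies by at most $\pi k/d$ on $Z$.

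Call a zero *good* if it lies in a strip at angular distance more than $\pi k/d$ from both ends. A path in $\{|q|<e^b\}\cap\overline{\mathbb D}$ starting at a good zero can reach neither the inner edge, nor an end, nor another zero.

The same holds in the whole plane after folding. Indeed, $|q(w)|=|w|^d|q(1/\bar w)|$, so replacing $w$ by $1/\bar w$ when $|w|>1$ turns a path in $\{|q|<e^b\}$ into a path in $\{|q|<e^b\}\cap\overline{\mathbb D}$. The component of a good zero therefore contains no other zero and lies in $\mathcal A_{(\log N)/N}$.

Every other zero is within angle $X/(NJ)+\pi k/d=O(k/d)$ of a $J$th root of unity. By (18) there are $O(Jk)$ such zeros. This proves (i). ∎

*Proof of the upper bound in Theorem 3.* It suffices to treat large $n$. Choose integers $n_i$ with $\sum n_i=n$ and $|n_i-n\omega_i|\le\ell\Delta_n$. Put
$$k=3+\lceil\sqrt{n\Delta_n}\,\rceil.$$
Let $J$ be a large integer, depending only on $K$, with $e^{-\delta J}\le\frac12$. The implied constants below do not depend on $J$.

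Apply Lemma 10 with $d=n_i$ and $N=N_i=\lfloor n_i/(6Jk)\rfloor$. This is allowed because $N_i\to\infty$. We obtain polynomials $q_i$ and numbers $b_i\asymp Jk^2/n$. Let $\mu_i$ be the zero counting measure of $q_i$, and define
$$p(z)=\prod_i\prod_{q_i(\zeta)=0}(z-\Psi_i(\zeta))\in\mathscr P_n(K).$$

Put
$$T_{ii}(w,\zeta)=\log\left|\frac{\Psi_i(w)-\Psi_i(\zeta)}{w-\zeta}\right|,\qquad T_{ij}(w,\zeta)=\log|\Psi_i(w)-\Psi_j(\zeta)|\quad(j\ne i).$$
Since $U_{\nu_K}=g$, formula (3) gives $\sum_j\omega_j\int T_{ij}(w,\cdot)\,d\sigma=0$. So for $w\in\mathcal A_\delta$,
$$\log\left|\frac{p(\Psi_i(w))}{q_i(w)}\right|=\sum_j\int T_{ij}(w,\cdot)\,d(\mu_j-n\omega_j\sigma). \tag{19}$$

The functions $T_{ij}(w,\cdot)$ are harmonic and uniformly bounded on $\mathcal A_{2\delta}$. Their $r$th Fourier coefficients on $\mathbb T$ are therefore $O(e^{-2\delta|r|})$.

The zeroth Fourier coefficient of $\mu_j-n\omega_j\sigma$ is $O(\Delta_n)$. For the others, use
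$$\log|q_j(w)|=-\operatorname{Re}\sum_{r\ge1}\frac{w^r}r\int\bar\zeta^{\,r}d\mu_j(\zeta)\qquad(|w|<1).$$
Lemma 10(ii) on the circle $|w|=e^{-\delta}$ shows that the $r$th coefficient is $O(|r|e^{\delta|r|}e^{-\delta J}b_j)$ for $r\ne0$.

Since $\Delta_n\le k^2/n$, the right side of (19) has modulus at most
$$C\big(\Delta_n+e^{-\delta J}\max_jb_j\big)\le C\big(J^{-1}+e^{-\delta J}\big)\,b_i.$$
Fix $J$ so large that this is at most $b_i$. Then $|p\circ\Psi_i|\ge e^{-b_i}|q_i|$ on $\mathcal A_\delta$.

Let $Z$ be one of the components that Lemma 10(i) provides for $q_i$. For large $n$ its closure lies in $\mathcal A_\delta$. The set $\Psi_i(Z)$ contains exactly one zero of $p$, and $|p|\ge1$ on its boundary. That zero therefore has a component of $\Lambda_p$ to itself. Hence
$$n-\mathscr C_n(K)\le C\ell Jk\le C'\big(1+\sqrt{n\Delta_n}\big).\qquad∎$$

**Remark.** The vector $(n\omega_i)\bmod 1$ also governs Widom's asymptotics for extremal polynomials on a system of curves [W]. There it produces a bounded factor in the norm. Here it can cost on the order of $\sqrt n$ components. We do not know whether $n-\mathscr C_n(K)$ is bounded for every continuum of capacity one.
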